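\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}_p}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\fGm}{\widehat{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fr}[1]{{\mathfrak #1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\begin{document}
\title[On $p$-adic manifolds with many vector fields]
{On $p$-adic manifolds with trivial or globally generated tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
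\maketitle

\section{Introduction}
Wang \cite{Wa} proved in 1954 that the compact complex manifolds with
trivial holomorphic tangent bundle are the compact quotients of complex
Lie groups by discrete subgroups. Only the tori among them are K\"ahler.
If the tangent bundle is merely generated by its global sections, the
manifold is fibered over a flag variety with parallelizable fibers
(Tits \cite{Ti}), and in the K\"ahler case it is the product of a flag
variety and a torus (Borel--Remmert \cite{BR}).

We solve the corresponding classification problems for proper rigid
analytic spaces over $\C$. The role of complex tori is taken by the
{\em abeloid varieties}, that is, the connected smooth proper rigid groups.

The two usual approaches both break down. The flow of a $p$-adic vector
field is known to converge only for small times, and small times do not
add up to large ones. So there is no evident transitive group action.
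The Albanese variety may be trivial although there are many
$1$-forms (Hansen--Li \cite[\S 5]{HaL}). Nevertheless the answer turns
out to be simpler than over the complex numbers. It requires no
hypothesis on the reduction and no substitute for the K\"ahler condition.

\begin{MainTheorem}
For a connected smooth proper rigid analytic space $X$ over $\C$ the
following two properties are equivalent:
\begin{enumerate}
\item The tangent bundle $T_X$ is generated by its global sections.
\item There are a simply connected semisimple algebraic group $S$, a
parabolic subgroup $Q\subset S$, an abeloid variety $A$ and an analytic
homomorphism $\chi:Q\to A$ such that $X\simeq S\times^QA$.
\end{enumerate}
In particular, such a space is a principal $A$-bundle over the flag
variety $S/Q$, and it is homogeneous under $S\times A$.
\end{MainTheorem}

\begin{corollary}\label{wang}
A connected smooth proper rigid space over $\C$ has trivial tangent
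bundle if and only if it is an abeloid variety.
\end{corollary}

Thus the Iwasawa manifold and the compact quotients of
$SL_2({\mathbb C})$ have no parallelizable $p$-adic counterparts.
The theorem of Borel and Remmert takes the following form.

\begin{corollary}\label{br}
Let $X$ be as in the Main Theorem, with $T_X$ globally generated. If
$h^{1,0}(X)=h^{0,1}(X)$, then $X$ is the product of a flag variety and
an abeloid variety.
\end{corollary}

As an application, we show in the last section that every deformation
in the large of an abeloid variety is abeloid.

For algebraic varieties in characteristic zero these statements are
classical. For positive characteristic see \cite{Ig}, \cite{MS},
\cite{RS}. L\"utkebohmert's structure theory \cite{L2} describes proper
rigid spaces which are already known to be groups. For spaces with
projective reduction, Li \cite{Li} and Hansen--Li \cite{HaL} provide a
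proper Picard variety and an Albanese variety of the expected dimension,
so that the algebraic arguments become available. We know of no earlier
form of the classification without such a hypothesis.

Our proof replaces the Albanese map by a developing map, defined on an
infinite covering of $X$. It is built from the Picard scheme of a formal
model, following Hartl--L\"utkebohmert \cite{HL}, and from the duality
of $1$-motives \cite{De}. In \cite{HL} a semistable model is assumed;
we use local alterations and norms instead. The developing map is
\'etale by the Hodge--Tate sequence and a count of Tate modules similar
to the one in \cite{HaL}. The decisive point is then that its holonomy
is a lattice (Proposition \ref{complete}). To prove this we deform the
space so that the bounded part of the holonomy disappears, much as
Tischler \cite{Tis} perturbs the periods of a real closed form.

\section{Terminology}
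Let $R$ be the valuation ring of $\C$ and $k=\bar{\mathbb F}_p$ its residue
field. Each ring $R/p^m$ is a filtered union of finite local rings.
We fix a homomorphism $\Q\to\C^*$, $c\mapsto p^c$, sending $1$ to $p$.
Rigid spaces are separated and defined over $\C$. Their points are
$\C$-points, but coverings are always admissible. Cohomology with
constant or finite coefficients is \'etale cohomology. Algebraic
varieties are identified with their analytifications.

A {\em model} of a quasi-compact rigid space is a flat formal
$R$-scheme, topologically of finite type, with this generic fiber.
We use Raynaud's theory of models, including the flattening theorem
\cite{BL}. A space is proper if and only if its models are proper
\cite{T1}. We call a model {\em reduced} if its special fiber is reduced.
Every model of a smooth space is dominated by a reduced one, its
normalization. The structure sheaf of a reduced model consists of all
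functions of absolute value at most $1$. This bound may be checked over
any dense open subset of the special fiber.

A model of a line bundle $L$ defines a {\em metric}, i.e.\ a norm on the
fiber of $L$ at each point. Over a reduced model of the base, two models
of $L$ with the same metric coincide.

An affinoid $V$ is {\em small} if it is given with an affine model
$\fr V$ which is \'etale over
\[
\Spf R\langle x_0,\ldots,x_n\rangle/(x_0\cdots x_r-\varpi),
\qquad 0<|\varpi|<1,
\]
such that, for every non-empty $I\subset\{0,\ldots,r\}$, the stratum
$\{x_i=0,\ i\in I\}$ of $\fr V_k$ is non-empty and irreducible. By
Temkin's theorem \cite[Cor.~3.3.2]{T2}, a smooth quasi-compact space has
an \'etale covering with a strictly semistable model. Shrinking around
the points of the special fiber, we get an \'etale covering by finitely
many small affinoids.

A {\em formal semi-abelian scheme} $\fr E$ is an extension of a formal
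abelian $R$-scheme by a formal torus $\fGm^s$. The push-out $E$ of its
generic fiber along the inclusion of the units into $\Gm^s$ is a
{\em Raynaud extension}. The valuation gives a homomorphism
$\ell:E(\C)\to\Q^s$ with kernel $\fr E(R)$. If $\ell$ is injective on a
finitely generated subgroup $\Gamma$, then $E/\Gamma$ is a connected
smooth rigid group. It is quasi-compact exactly when $\rank\Gamma=s$.
In that case $\Gamma$ is a {\em lattice} and $E/\Gamma$ is abeloid
\cite[Ch.~6]{L2}.

An \'etale torsor under $\Z^r$ is trivial on an open covering, because a
profinite group has no non-zero continuous homomorphism to $\Z$. On a
Raynaud extension every such torsor is trivial, since the Berkovich space
of $E$ is contractible (\cite[\S 6.5]{Be}, see also \cite{Ma}).

The Stein factorization of a smooth proper morphism is finite \'etale.
So if the total space is connected, the fibers are connected as soon as
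the morphism has a section or the base is a flag variety.

For a smooth proper space $F$ we need three results from $p$-adic Hodge
theory (\cite[Thm.~1.1]{S1}, \cite[\S 3]{S2}, \cite[Thm.~13.3]{BMS},
\cite[Thm.~10.5.1]{SW}).
\begin{itemize}
\item[(H1)] The groups $H^i(F,\mu_{p^m})$ are finite. In a smooth proper
family they are the stalks of a local system.
\item[(H2)] The Hodge--de Rham spectral sequence degenerates at $E_1$.
In particular global $1$-forms are closed. Also, every vector field $\xi$
acts as zero on $H^1(F,\cO)$, because it acts by $\iota_\xi\circ d$.
\item[(H3)] The rank of $H^1(F,\Z_p(1))$ is $h^{1,0}(F)+h^{0,1}(F)$.
The image of the Hodge--Tate map
$\mathrm{HT}:H^1(F,\Z_p(1))\to H^0(F,\Omega^1)$ spans the target over
$\C$. The map $\mathrm{HT}$ is defined for all smooth rigid spaces,
proper or not, and commutes with pull-back.
\end{itemize}

Finally, an abelian group $G$ is {\em almost finitely generated} if $dG$
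is finitely generated for some $d\ge1$. This property passes to
quotients, and from $G/G'$ to $G$ if $G'$ is finitely generated. Such a
group has no non-zero divisible subgroup, so its Tate module $T_pG$ is zero.

\section{The Proof of the Main Theorem}
If $X=S\times^QA$, the projection $S\times A\to X$ is smooth and
surjective, and the fundamental vector fields of $S\times A$ span $T_X$.
This gives $(2)\Rightarrow(1)$. The converse is proved in
\ref{tits}--\ref{end}, after two independent preparations.

\subsection{Line bundles and formal models}
\begin{lemma}\label{small}
Every line bundle $L$ on a small affinoid $V$ has a model on $\fr V$.
Two such models differ by a factor $p^cx_1^{m_1}\cdots x_r^{m_r}$, with
uniquely determined $c\in\Q$ and $m\in\Z^r$.
\end{lemma}
\begin{proof}
The chart and its strata are defined over a finite extension $K$ of
$\Q_p$. After enlarging $K$, so is $L$, as one sees by approximating an
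idempotent matrix. Let $\Spf\cA_0$ be the model over $\cO_K$ and $\pi$ a
uniformizer. Multiplying $x_0$ by a unit, we may assume $\varpi=\pi^e$. Put
\[
\cA=\cA_0[z_0,\ldots,z_r]/(z_0^e-x_0,\ldots,z_r^e-x_r,\ z_0\cdots z_r-\pi).
\]
This ring is regular, since $\Spf\cA$ is \'etale over the chart
$z_0\cdots z_r=\pi$. It is graded by
$G=(\Z/e)^{r+1}/\langle(1,\ldots,1)\rangle$, and its part of degree zero
is $\cA_0$. For a scheme-theoretic point $y$ of the special fiber of
$\cA_0$, the degrees of the homogeneous units of $\cA_y$ form the subgroup
$G_y$ generated by those $\deg z_i$ with $x_i(y)\ne0$.

Choose a finitely generated $\cA_0$-submodule of $L$ which generates $L$
after inverting $p$. Let $N$ be the double dual of its pull-back to $\cA$.
This is a graded invertible $\cA$-module with $N[1/p]=L\otimes\cA[1/p]$.
By the graded Nakayama lemma, each $N_y$ has a homogeneous generator. Its
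degree is well defined modulo $G_y$.

Let $y_0$ be the generic point of the smallest stratum. Multiplying $N$
by a monomial in the $z_i$, we arrange that the degree at $y_0$ is zero.
It is then zero at the generic point of every stratum. An arbitrary $y$
is a specialization of such a generic point with the same group $G_y$.
Hence $N$ has a generator of degree zero at every $y$, and its part of
degree zero is a model of $L$.

Near $y_0$, two models differ by a function $f$ which is invertible on
the generic fiber. By approximation we may take $f$ to be defined over
$K$, again enlarging $K$. In the regular local ring $\cA_{y_0}$ we have
$f=z^av$ with a unit $v$. This unit is homogeneous, and so has degree zero
because $G_{y_0}=0$. Thus $z^a$ has degree zero, which means
$z^a=\pi^jx_1^{m_1}\cdots x_r^{m_r}$. After division by this factor the
two models agree over a dense open subset of $\fr V_k$, hence everywhere.
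Taking absolute values at the generic points of the components
$\{x_i=0\}$ gives uniqueness.
\end{proof}

We call $m$ the {\em slope} of one model with respect to the other.
For a finite disjoint union $V$ of small affinoids, the slopes form a
free abelian group $\Sigma(V)$ of finite rank. For $c\in H^1(X,\Q)$, let
$L_c$ be the line bundle obtained from the map $\Q\to\cO^*$, $a\mapsto p^a$.

\begin{lemma}\label{norm}
Let $X$ be connected, smooth and proper. There are a reduced model
$\fr X$ and a finite-dimensional subspace $H\subset H^1(X,\Q)$ such that
\[
u:H\times\Pic(\fr X)\to\Pic(X),\qquad
(c,\fr L)\mapsto L_c\otimes\fr L|_X,
\]
has free kernel of finite rank and almost finitely generated cokernel.
\end{lemma}
\begin{proof}
Choose \'etale coverings $V\to X$ and $W\to V\times_XV$ by finite disjoint
unions of small affinoids. The two maps $W\to V$ extend to the affine
reduced models. Their difference induces a homomorphism
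$\delta:\Sigma(V)\to\Sigma(W)$. Let $H$ be the \v Cech group
$\check H^1(V/X,\Q)$.

For $L\in\Pic(X)$, choose a model of $L|_V$ on $\fr V$ and take the slope
between its two pull-backs to $W$. By Lemma \ref{small} this defines a
homomorphism
\[
\mu:\Pic(X)\to\Sigma(W)/\delta\Sigma(V).
\]
Suppose $\mu(L)=0$. Then we can choose the model so that the slope
vanishes. The ratio of the two metrics on $V\times_XV$ is then a locally
constant cocycle with values in $|p|^{\Q}$. So, after twisting $L$ by some
$L_c$ with $c\in H$, we have:
\begin{itemize}
\item[$(*)$] $L$ has a metric whose pull-back to $V$ comes from a model
on $\fr V$.
\end{itemize}
We will find $\fr X$ and $d\ge1$ such that $L^d$ has a model on $\fr X$
for every $L$ satisfying $(*)$. Then $d\cdot\ker\mu$ lies in the image of
$u$, which proves the assertion about the cokernel.

Locally on $X$, the map $V\to X$ is an open immersion followed by a finite
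\'etale map \cite[Lemma~2.2.8]{Hu}. Splitting the latter, we cover $X$ by
finitely many connected affinoids $U$ with the following property. There is a
finite \'etale covering $U'\to U$, of degree $d_U$ say, such that $U'$ is a
finite union of quasi-compact open sets admitting $X$-morphisms to $V$.

Choose a reduced model of $U'$ on which these sets come from formal open
subsets mapping to $\fr V$. If $L$ satisfies $(*)$, the pull-backs of its
model to these subsets induce the same metric, so they glue. By flattening,
this model of $U'$ is dominated by a model $\fr U'$ which is finite and
locally free over a model $\fr U$ of $U$. Taking the norm along
$\fr U'\to\fr U$ gives a model of $L^{d_U}|_U$ on $\fr U$. Its metric is
the $d_U$-th power of the given one.

The models $\fr U$ do not depend on $L$. Let $d$ be a common multiple of
the $d_U$. Let $\fr X$ be a reduced model on which each $U$ comes from an
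open subset mapping to $\fr U$. The local models of $L^d$ have the same
metric, so they glue on $\fr X$.

For the kernel, choose a covering $V'\to V$ by finitely many small
affinoids such that $V'\to X$ extends to $\fr V'\to\fr X$. If
$u(c,\fr L)=0$, then $L_c\otimes\fr L|_X$ has a trivialization $\sigma$,
unique up to a scalar. As $L_c$ is trivialized on $V'$, comparing
$\sigma$ with $\fr L$ defines a slope homomorphism $\ker u\to\Sigma(V')$.
If the slope vanishes, the norm of $\sigma$ is locally constant on $V'$
and exhibits $c$ as a coboundary. Thus $c=0$, and $\sigma$ becomes a
section of $\fr L|_X$ of constant norm. So $\fr L$ is trivial, and
$\ker u$ embeds into $\Sigma(V')$.
\end{proof}

\begin{proposition}\label{pic}
In the situation of Lemma \ref{norm} there are a formal semi-abelian
scheme $P$ of dimension $h^{0,1}(X)$ and a homomorphism from $P$ to the
Picard functor of $\fr X$ such that
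\[
u:H\times P(R)\to\Pic(X)
\]
has free kernel of finite rank and almost finitely generated cokernel.
\end{proposition}
\begin{proof}
We first show that $\Pic(\fr X)/p$ is finite. By (H1) and the Kummer
sequence, $\Pic(X)/p$ is finite. Let $G$ be the cokernel in Lemma
\ref{norm} and $G_p$ its $p$-primary torsion. Then $G_p/p$ embeds into the
finite group $G/p$. So $G_p$ is the sum of a finite group and a divisible
group, and the latter is zero. Since $G[p]$ and $\Pic(X)/p$ are finite, so
is $(\operatorname{im}u)/p$. As $\ker u$ is finitely generated, the claim
follows.

The schemes $X_m=\fr X\otimes R/p^m$ are proper and flat, with connected
reduced special fiber, and they have compatible sections. By
\cite[Thm.~7.3]{Ar}, applied over an Artinian subring of $R/p^m$, their
Picard functors are group schemes locally of finite presentation. The
identity components form a formal group scheme $\fr P$, topologically of
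finite type but possibly not flat. The group $\Pic(\fr X)/\fr P(R)$ embeds
into the N\'eron--Severi group of $\fr X_k$, so it is finitely generated
\cite[XIII, 5.1]{SGA}. The generic fiber of $\fr P$ is a rigid group in
characteristic zero and hence smooth. Its Lie algebra is
\[
\bigl(\varprojlim H^1(X_m,\cO)\bigr)[1/p]=H^1(X,\cO).
\]

Let $P'$ be the normalization of $\fr P$ in its generic fiber. Both $P'$
and $P'\times P'$ are reduced models, so the group law extends to $P'$.
Being flat with reduced special fiber, the group $P'$ is smooth. Let $P$
be its identity component. Then $P(R)$ has finite index in
$P'(R)=\fr P(R)$, and $\Pic(\fr X)/P(R)$ is finitely generated. This gives
the assertions about $u$. It also shows that $P(R)/p$ is finite.

By smoothness $P(k)/p$ is finite too. The cokernel of multiplication by
$p$ on $P_k$ is therefore a finite connected smooth group, hence trivial.
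So multiplication by $p$ has finite kernel, $P_k$ contains no additive
group, and $P_k$ is semi-abelian. Its maximal torus lifts uniquely to $P$,
and the quotient is a formal abelian scheme.
\end{proof}

\subsection{Completeness of translation structures}
The next lemma adapts Mumford's proof of the Serre--Lang theorem
\cite[\S 18]{Mu}.

\begin{lemma}\label{lift}
Let $Z\to Y$ be a principal bundle under an abeloid variety $A'$, with $Y$
connected, smooth and proper. Let $g:X\to Z$ be a finite \'etale covering
such that $X\to Y$ has connected fibers. Then $X\to Y$ is a principal
bundle under an abeloid variety $A$, and $g$ is equivariant for an isogeny
$A\to A'$.
\end{lemma}
\begin{proof}
Fix $x_0\in X$ and let $A$ be the fiber of $X\to Y$ through $x_0$.
Identify $g(A)$ with $A'$ so that $g(x_0)=0$. Pull back the covering $g$
along
\[
A\times X\to Z,\qquad (a,x)\mapsto g(a)+g(x).
\]
The resulting covering has obvious sections over $\{x_0\}\times X$ and
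$A\times\{x_0\}$, and these agree at $(x_0,x_0)$. Let $W$ be the
connected component containing them. The smooth proper map $W\to X$ has a
section, so its fibers are connected. Its fiber over $x_0$ is thus a
connected covering of $A$ with a section. Therefore $W\to A\times X$ has
degree one.

This yields a lift $m:A\times X\to X$ of the action, with $m(x_0,x)=x$ and
$m(a,x_0)=a$. By uniqueness of lifts, $m$ is associative, and it is
commutative on $A\times A$. Finally
$(m,\mathrm{pr}_2):A\times X\to X\times_YX$ is a map between connected
coverings of $A'\times Z\simeq Z\times_YZ$ of the same degree. So it is an
isomorphism. Hence $A$ is a group and $X$ is a principal $A$-bundle.
\end{proof}

\begin{proposition}\label{complete}
Let $F$ be connected, smooth and proper, and let $\tilde F\to F$ be a
connected torsor under $\Gamma\simeq\Z^r$. Let $f:\tilde F\to E$ be an
\'etale map to a Raynaud extension such that
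\[
f(\gamma x)=f(x)+\rho(\gamma)
\]
for a homomorphism $\rho:\Gamma\to E(\C)$. Then $\rho$ is an isomorphism
onto a lattice.
\end{proposition}
\begin{proof}
Let $\fr E$, $s$ and $\ell$ be as in Section 2. Write
$\Gamma=\Gamma_0\oplus\Gamma_1$ with $\Gamma_0=\ker(\ell\circ\rho)$. We have
to prove that $\rank\Gamma_1=s$ and $\Gamma_0=0$.

Choose a reduced model $\fr F$ such that $\tilde F$ is the generic fiber of
a Zariski locally trivial $\Gamma$-torsor $\tilde{\fr F}\to\fr F$. The
invariant vector fields of $E$ lift along $f$ and descend to commuting
vector fields on $F$. Choose an $R$-lattice $\fr l\subset\Lie E$ with two
properties. Its vector fields are $p^2$ times derivations of
$\cO_{\fr F}$, and $\exp_E$ maps $\fr l$ isomorphically onto an open
subgroup of $\fr E(R)$. Every sufficiently small lattice will do.

The exponential series defines an action $w\mapsto\phi_w$ of $\fr l$ on
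$\fr F$ which is trivial modulo $p$. It lifts to an action on
$\tilde{\fr F}$, trivial modulo $p$ and commuting with $\Gamma$. By
uniqueness of integral curves on the unit disc,
\[
f(\phi_wx)=f(x)+\exp_E(w).
\]

Each $\fr E(R/p^m)$ is a torsion group, since $R/p^m$ is a union of finite
rings. As $\rho(\Gamma_0)\subset\fr E(R)$, there is an $N\ge1$ with
$\rho(N\Gamma_0)\subset\exp_E(\fr l)$. Put $\Gamma'=N\Gamma_0\oplus\Gamma_1$.
Let $w:\Gamma'\to\fr l$ be the homomorphism which equals
$\exp_E^{-1}\circ\rho$ on $N\Gamma_0$ and vanishes on $\Gamma_1$. We define
a new action of $\Gamma'$ on $\tilde{\fr F}$ by
\[
\gamma*x=\phi_{-w(\gamma)}(\gamma x).
\]
Modulo $p$ this is the old action. The quotient is therefore a formal
scheme with the same reduction modulo $p$ as the finite covering
$\tilde{\fr F}/\Gamma'$ of $\fr F$. In particular it is proper. Its generic
fiber $F'$ is connected, smooth and proper, and $\tilde F\to F'$ is a
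$\Gamma'$-torsor.

For the new action, $f$ is invariant under $N\Gamma_0$. So it descends to
an \'etale map
\[
F'\to G:=E/\rho(\Gamma_1).
\]
Since $F'$ is proper, this map is finite and surjective. Thus $G$ is
quasi-compact, $\rank\Gamma_1=s$, and $G$ is abeloid.

By Lemma \ref{lift}, with $Y$ a point, $F'\to G$ is an isogeny of abeloid
varieties. Hence there is also an isogeny $G\to F'$. The pull-back of
$\tilde F$ to $G$ has finitely many connected components, and each is a
torsor under a free abelian group of rank $r$. Such a torsor becomes
trivial on $E$, so this group is a quotient of $\Gamma_1$. Therefore
$r\le s$, and $\Gamma_0=0$.
\end{proof}

\subsection{The Tits fibration}\label{tits}
From now on $T_X$ is globally generated. Let $\fr g=H^0(X,T_X)$, and let
$\fr g_x$ be the subalgebra of vector fields vanishing at $x$. As in
\cite{Ti}, consider the map $\tau:x\mapsto\fr g_x$ from $X$ to a
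Grassmannian of $\fr g$. It is $\fr g$-equivariant, where $\fr g$ acts on
the Grassmannian through the adjoint representation.

A $\fr g$-stable coherent ideal of $\cO_X$ is either $0$ or $\cO_X$.
Applying this to Fitting ideals, we see that $d\tau$ has constant rank. By
the proper mapping theorem and GAGA, $Y=\tau(X)$ is an irreducible
projective variety, and its dimension is this rank. The Lie algebra of the
stabilizer of $Y$ in $GL(\fr g)$ contains $\operatorname{ad}\fr g$. So all
orbits of the stabilizer in $Y$ are open. Hence $Y$ is a flag variety, and
$\tau:X\to Y$ is smooth with connected fibers.

Let $F$ be the fiber over any point $\fr h\in Y$, and let $n=\dim F$. The
isotropy algebra of this point is the normalizer $\fr n$ of $\fr h$ in
$\fr g$. Evaluation identifies $\fr n/\fr h$ with every tangent space of
$F$. So $T_F$ is trivial and $h^{1,0}(F)=n$.

The coherent sheaves $R^q\tau_*\cO_X$ carry an action of $\fr g$. By the
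same argument with Fitting ideals they are locally free, so they commute
with base change. By (H2), $\fr n$ acts as zero on the fiber $H^1(F,\cO)$
of $R^1\tau_*\cO_X$. The action of $\fr g$ on this bundle therefore comes
from an integrable connection. A bundle with an integrable connection on a
flag variety is trivial. Since $H^i(Y,\cO)=0$ for $i>0$, we obtain
\begin{equation}\label{q}
h^{0,1}(X)=h^{0,1}(F).
\end{equation}

\subsection{Counting torsion line bundles}
Put $\Pi=\Pic(X)/\tau^*\Pic(Y)$. We claim that, for $N=p^m$, restriction
to $F$ is an isomorphism
\begin{equation}\label{tors}
\Pi[N]\simeq\Pic(F)[N]=H^1(F,\mu_N).
\end{equation}
Indeed $\tau_*\Gm=\Gm$. So the Leray sequence identifies $\Pi$ with the
kernel of
\[
H^0(Y,R^1\tau_*\Gm)\to H^2(Y,\Gm),
\]
and the Kummer sequence gives $(R^1\tau_*\Gm)[N]=R^1\tau_*\mu_N$. On the
$N$-torsion, the displayed map factors through
$H^2(Y,\mu_N)\to H^2(Y,\Gm)$. The latter map is zero, because by comparison
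with algebraic \'etale cohomology \cite{Hu} the group $H^2(Y,\mu_N)$
consists of classes of line bundles. Hence $\Pi[N]=H^0(Y,R^1\tau_*\mu_N)$.
By (H1) the sheaf $R^1\tau_*\mu_N$ is a finite local system, and it is
constant because $Y$ is simply connected. This proves \eqref{tors}.

Take $\fr X$, $H$, $P$ and $u$ as in Proposition \ref{pic}, and write
\[
0\to\fGm^t\to P\to B\to0,\qquad b=\dim B.
\]
The group $D=H\times P(R)$ is divisible, and $T_pD$ has rank $2b+t$. Let
$\Lambda$ be the kernel of $D\to\Pi$. It is an extension of a subgroup of
$\Pic(Y)$ by $\ker u$, so it is free of some finite rank $s$. The cokernel
of $D\to\Pi$ is almost finitely generated. Together with \eqref{tors}
this gives
\begin{equation}\label{tate}
H^1(F,\Z_p(1))=T_p\Pi=T_p(D/\Lambda).
\end{equation}
The last group is an extension of $\Lambda\otimes\Z_p$ by $T_pD$, so it has
rank $2b+t+s$. By (H3), \eqref{q} and Proposition \ref{pic}, the first
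group has rank $n+b+t$. Therefore
\begin{equation}\label{dim}
n=b+s.
\end{equation}

\subsection{The developing map}
Fix a section of $\fr X$. Let $\cP$ be the universal line bundle on
$\fr X\times P$, rigidified along this section. Rigidified line bundles
have no non-trivial automorphisms. So the isomorphisms
$\cP_{a+a'}\simeq\cP_a\otimes\cP_{a'}$ make $\cP$ a commutative extension
of $P$ by $\fGm$ over the base $\fr X$.

Its restriction to the torus $\fGm^t$ splits \'etale locally on $\fr X$.
The splittings form an \'etale torsor $\fr X_1\to\fr X$ under
$\operatorname{Hom}(\fGm^t,\fGm)=\Z^t$. Over $\fr X_1$ the extension
descends to an extension of $B$ by $\fGm$. The latter is classified by a
map from $\fr X_1$ to the dual formal abelian scheme $B^\vee$.

Let $\cN$ be the Poincar\'e bundle on $B^\vee\times B$. For $a\in P(R)$,
let $\cN_a$ be the line bundle on $B^\vee$ given by the image of $a$ in
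$B$. By construction, the pull-backs of $\cP_a$ and $\cN_a$ to $\fr X_1$
are identified, additively in $a$.

Since $X$ is quasi-compact, $H^1(X,\Q)=H^1(X,\Z)\otimes\Q$. Form the product
of the generic fiber of $\fr X_1$ with finitely many $\Z$-torsors whose
classes span $H$, and let $\tilde X$ be a connected component. It is a
torsor over $X$ under a group $\Gamma\simeq\Z^r$. For $c\in H$, the
bundle $L_c$ has a trivialization on $\tilde X$, additive in $c$, on which
$\Gamma$ acts by constants. Thus on $\tilde X$ we have isomorphisms
\begin{equation}\label{iso}
u(c,a)\simeq\cN_a,\qquad\text{additive in }(c,a)\in D.
\end{equation}

Let $\lambda_i=(c_i,a_i)$, $1\le i\le s$, be a basis of $\Lambda$. Choose
line bundles $M_i$ on $Y$ and isomorphisms $\tau^*M_i\simeq u(\lambda_i)$.
A superscript $\times$ will denote the complement of the zero section, and
$B^\vee_\eta$ the generic fiber of $B^\vee$. Define the fiber products
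\[
E=\prod_{i=1}^s\cN_{a_i}^\times\ \text{ over }B^\vee_\eta,\qquad
\tilde Z=\prod_{i=1}^s(M_i^{-1}\boxtimes\cN_{a_i})^\times
\ \text{ over }Y\times B^\vee_\eta .
\]
The biextension structure of $\cN$ makes $E$ a Raynaud extension of
dimension $b+s$. The space $\tilde Z$ is the principal $E$-bundle over $Y$
induced by the $\Gm^s$-bundle $\prod(M_i^{-1})^\times$. The chosen
isomorphisms, combined with \eqref{iso}, define a map over $Y$
\[
f:\tilde X\to\tilde Z.
\]

An element $\gamma\in\Gamma$ multiplies the trivializations of the
$L_{c_i}$ by constants. It also changes the splitting of $\cP$ over
$\fGm^t$ by a fixed character. Up to sign, this adds to the descended
extension the push-out of $P$ along that character. It changes the
identification $\cP_a\simeq\cN_a$ by the image of $a$ in the push-out.
None of these changes depends on the point of $\tilde X$. Hence
\[
f(\gamma x)=f(x)+\rho(\gamma)
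\]
for a homomorphism $\rho:\Gamma\to E(\C)$.

\begin{lemma}\label{etale}
The map $f$ is \'etale.
\end{lemma}
\begin{proof}
Both spaces are smooth over $Y$, so it suffices to consider the restriction
$f:\tilde F\to E$ to the preimage of an arbitrary fiber $F$. By
\eqref{dim}, $\tilde F$ and $E$ have the same dimension. The pull-backs of
the invariant $1$-forms of $E$ are $\Gamma$-invariant, so they descend to
$F$. As $F$ is proper with trivial tangent bundle, $df$ has constant rank.
Suppose that this rank is less than $n$. Then $f$ is constant on some small
one-dimensional disc $\Delta$ embedded in $\tilde F$.

Let $\alpha=(\alpha_m)\in H^1(F,\Z_p(1))$. By \eqref{tate}, $\alpha_m$ is
given by a line bundle $u(c,a)|_F$ with
$p^m(c,a)=\sum e_i\lambda_i$ for some integers $e_i$. More precisely, it is
the torsor of $p^m$-th roots of the trivialization of
$\bigotimes u(\lambda_i)^{e_i}|_F$ given by our isomorphisms. On $E$, the
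bundle $\cN_a^{p^m}=\bigotimes\cN_{a_i}^{e_i}$ has a tautological
trivialization, whose $p^m$-th roots form a $\mu_{p^m}$-torsor. By
\eqref{iso} and the definition of $f$, this torsor and $\alpha_m$ have the
same pull-back to $\tilde F$.

So all $\alpha_m$ vanish on $\Delta$. Thus $\alpha$ vanishes on $\Delta$,
and so does the $1$-form $\mathrm{HT}(\alpha)$. By (H3), every global
$1$-form of $F$ pulls back to zero on $\Delta$. This is absurd, because
these forms generate $\Omega^1_F$.
\end{proof}

\subsection{End of the proof}\label{end}
The space $\tilde F$ is connected. Otherwise the stabilizer of a component
would lie in a proper subgroup $\Gamma'\subset\Gamma$ of finite index. Then
$\tilde X/\Gamma'\to Y$ would be smooth and proper, with connected total
space and a disconnected fiber, which is impossible.

By Lemma \ref{etale} and Proposition \ref{complete}, $\rho$ identifies
$\Gamma$ with a lattice in $E$. Thus $A'=E/\Gamma$ is abeloid, and
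$Z=\tilde Z/\Gamma$ is a principal $A'$-bundle over $Y$. The map $f$
descends to an \'etale map $X\to Z$, which is finite because $X$ is proper.
By Lemma \ref{lift}, $X$ is a principal bundle over $Y$ under an abeloid
variety $A$ isogenous to $A'$.

Write $Y=S/Q$ with $S$ semisimple and simply connected. The $M_i$ come from
characters of $Q$. Therefore $Z=S\times^QA'$ for a homomorphism
$\chi':Q\to\Gm^s\to A'$. By the $p$-adic Riemann existence theorem
\cite{L1}, finite \'etale coverings of $S$ are algebraic, hence trivial.
So the map $S\to Z$, $g\mapsto[g,0]$, lifts to a map $\sigma:S\to X$.

For $q\in Q$ write $\sigma(gq)=\sigma(g)+\chi(g,q)$. The map
$\chi:S\times Q\to A$ lifts $\chi'$. Since $S$ is connected and $A\to A'$
is finite, $\chi$ does not depend on $g$. It is therefore a homomorphism
$Q\to A$. Now $[g,a]\mapsto\sigma(g)+a$ is a morphism of principal bundles
$S\times^QA\to X$, and hence an isomorphism. This proves the Main
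Theorem. \qed

\begin{proof}[Proof of Corollary \ref{wang}]
If $T_X$ is trivial, all $\fr g_x$ are zero. So $Y$ is a point and $X=A$.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{br}]
By \eqref{q} we have $h^{0,1}(X)=h^{0,1}(A)=\dim A$. A global $1$-form is
constant on each fundamental vector field, so it is determined by a linear
form on $\Lie S\oplus\Lie A$. As in the complex case (see \cite{Wi}, for
instance), closedness forces this linear form to vanish on commutators,
hence on $\Lie S$. It also vanishes on the isotropy algebra
$\{(v,-d\chi(v)):v\in\Lie Q\}$. Therefore
\begin{equation}\label{hodge}
h^{1,0}(X)\le\dim A-\rank d\chi .
\end{equation}
If $h^{1,0}(X)=h^{0,1}(X)$, then $d\chi=0$. So $\chi$ is trivial and
$X=Y\times A$.
\end{proof}

\begin{remark}
Corollary \ref{wang} also holds over a finite extension $K$ of $\Q_p$,
provided $X$ has a $K$-point. Indeed, the group law over $\C$ with this
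point as origin is unique, since the vector fields determine it near the
origin. It is thus Galois invariant, and it descends to $K$ by the
Ax--Sen--Tate theorem. We make no claim for fields larger than $\C$. Our
proof of Proposition \ref{complete} uses that the value group is $\Q$ and
that the residue field is algebraic over ${\mathbb F}_p$.
\end{remark}

\section{Examples}
\subsection{Non-trivial bundles}
Let $\Gamma\subset(\C^*)^s$ be a lattice and let $n_1,\ldots,n_s\ge1$. Put
\[
X=\Bigl(\prod_{i=1}^s({\mathbb A}^{n_i+1}\setminus\{0\})\Bigr)\Big/\Gamma .
\]
This is a principal $\Gm^s/\Gamma$-bundle over $\prod{\mathbb P}^{n_i}$, and
it is homogeneous under $\prod SL_{n_i+1}$. For $s=1$ it is a Hopf variety.
Here $d\chi$ is surjective, so \eqref{q} and \eqref{hodge} give
$h^{0,1}(X)=s$ and $h^{1,0}(X)=0$. Thus the bundle in the Main Theorem need
not be a product.

\subsection{Extensions of trivial bundles}
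Let $L$ be a line bundle of non-zero degree on an elliptic curve, and let
$0<|q|<1$. The Kodaira surface $L^\times/q^{\Z}$ is smooth and proper. Its
tangent bundle is the pull-back of the Atiyah extension of $L$, so it is a
non-split extension of $\cO$ by $\cO$. Hence in Corollary \ref{wang} it is
not enough that $T_X$ has a filtration with trivial quotients.

\subsection{Non-discrete holonomy}
The following space is due to Hansen and Li \cite[\S 5]{HaL}. Let $A$ be a
simple abeloid variety and $a\in A(\C)$ a point of infinite order. Let $X$
be the quotient of $({\mathbb A}^2\setminus\{0\})\times A$ by the group
generated by $(z,x)\mapsto(qz,x+a)$. The projection to $A$ is a smooth
equivariant map whose holonomy $\Z a$ is not discrete. The Albanese variety
of $X$ is trivial although $h^{1,0}(X)=\dim A$. Taking $A$ with good
reduction, we see that ``\'etale'' cannot be replaced by ``smooth'' in
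Proposition \ref{complete}.

\section{An Application}
Catanese \cite{Ca} showed that every deformation in the large of a complex
torus is a complex torus. Corollary \ref{wang} gives the $p$-adic
counterpart.

\begin{proposition}
Let $\pi:{\mathcal X}\to T$ be a smooth proper morphism with connected
fibers, where $T$ is a connected smooth rigid space over $\C$. If one fiber
is an abeloid variety, then so is the fiber over every point of $T$.
\end{proposition}
\begin{proof}
Let $n$ be the relative dimension. The relative de Rham cohomology sheaves
${\mathcal H}^i$ are coherent and carry the Gauss--Manin connection. So they
are locally free and commute with base change. By (H2) and semicontinuity,
the Hodge numbers of the fibers are constant. In particular
$\pi_*\Omega^1_{{\mathcal X}/T}$ is locally free of rank $n$ and commutes
with base change.

The cup product $\bigwedge^n{\mathcal H}^1\to{\mathcal H}^n$ is horizontal,
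so it has constant rank. It is injective at the abeloid fiber, whose
cohomology is a graded Hopf algebra. Hence it is injective at every point.
On each fiber, the wedge product of a basis of global $1$-forms is
therefore non-zero.

It follows that the determinant of
$\pi^*\pi_*\Omega^1_{{\mathcal X}/T}\to\Omega^1_{{\mathcal X}/T}$ defines an
effective Cartier divisor which contains no fiber. This divisor is flat and
proper over $T$, so its image is open and closed. It misses the abeloid
fiber, and hence it is empty. Thus every fiber has trivial tangent bundle,
and Corollary \ref{wang} applies.
\end{proof}

\end{document}
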